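\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\adj}{adj}

\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\ideal}[1]{\mathfrak{#1}}
\newcommand{\wide}{\cat{L}_{\textup{wide}}}
\newcommand{\thick}{\cat{L}_{\textup{thick}}}
\newcommand{\col}{\cat{L}_{\textup{col}}}

\begin{document}

\title{Classifying subcategories of modules without coherence}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section*{Introduction}

The modules over a commutative ring $R$ are usually too complicated to
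list, but the collections of modules closed under the standard
operations can often be described in terms of $\Spec R$.  The model for
such results comes from the derived category $\cat{D}(R)$.  By work of
Hopkins~\cite{hopkins}, Neeman~\cite{neeman} and
Thomason~\cite{thomason}, the thick subcategories of perfect complexes
correspond to the Thomason subsets of $\Spec R$, which are the unions of
sets $V(I)$ with $I$ finitely generated.  This requires no finiteness
condition on $R$.

Hovey~\cite{hovey} introduced the counterpart for modules.  A
subcategory of $R$-modules is wide if it is closed under kernels,
cokernels and extensions.  Let $\cat{C}_{0}$ be the smallest wide
subcategory containing $R$, and let $\wide(R)$ be the lattice of wide
subcategories of $\cat{C}_{0}$.  Sending $\cat{C}$ to the perfect
complexes with homology in $\cat{C}$ defines a map
\[
f\colon \wide(R)\longrightarrow \thick(\cat{D}(R))
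\]
to the lattice of thick subcategories of perfect complexes.  Hovey showed
that $f$ is always surjective, and that it is an isomorphism when $R$ is a
regular coherent ring modulo a finitely generated ideal.  He conjectured
that coherence alone is enough.  Takahashi~\cite{takahashi} proved this
for Noetherian rings, Garkusha and Prest~\cite{garkusha-prest} proved the
analogous statement for Serre subcategories over coherent rings, and
Zhao~\cite{zhao} has recently proved the full conjecture.  All of these
classifications take place among finitely presented modules.  When $R$ is
not coherent, $\cat{C}_{0}$ contains modules that are not even finitely
generated, and the problem of describing it was left open
in~\cite{hovey}.

In this paper we carry the classification past coherent rings.  We call
$R$ generically coherent if, for each module of relations
$K=\ker(R^{n}\to R)$ and each finitely presented module $P$, some finitely
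generated ideal with zero annihilator in $P$ multiplies $K$ into a
finitely generated submodule of $K$.  Coherent rings satisfy this with the
unit ideal.  For a generically coherent ring we prove that $\cat{C}_{0}$
consists exactly of the kernels of maps between finitely presented modules
(Theorem~\ref{thm-C0}), and that its wide subcategories correspond to the
unions of sets $V(I:J)$, where $I$ and $J$ are finitely generated ideals
(Theorem~\ref{thm-classification}).  It follows that $f$ is an isomorphism
if and only if every such ideal $(I:J)$ has the same radical as a finitely
generated ideal (Theorem~\ref{thm-main}).  The isomorphism theorems of
Hovey, Takahashi and Zhao are special cases.

Classical invariant theory supplies many rings to which only the new
theorems apply.  Let a linearly reductive group $G$, either finite or
contained in $SL(E)$, act faithfully on a vector space $E$, and let $R$ be
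the ring of invariants of infinitely many vectors of $E$.  We show that
$R$ is always generically coherent, that $R$ is coherent only when $G$ is
trivial, and that $f$ is an isomorphism exactly when $G$ is finite
(Theorems~\ref{thm-invariants} and~\ref{thm-trichotomy}).  For example,
$f$ is an isomorphism for the ring of even polynomials in infinitely many
complex variables.  As far as we know, these are the first non-coherent
rings for which $f$ has been shown to be an isomorphism.  For infinite
determinantal and Pl\"ucker rings $f$ is not injective, but we still obtain
a complete list of the wide subcategories.  We do not claim that generic
coherence is necessary for $f$ to be an isomorphism.

The classification can also be strengthened for coherent rings
themselves.  Stanley and Wang~\cite{stanley-wang} showed that, for
finitely generated modules over a Noetherian ring, closure under
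cokernels and extensions already forces a subcategory to be Serre.  Over a
coherent ring, Zhao reaches this conclusion by assuming in addition closure
under kernels or under quotients.  We show that neither assumption is
needed, and that the resulting statement about $\cat{C}_{0}$ characterizes
coherent rings (Theorem~\ref{thm-narrow}).

Throughout, rings are commutative, and subcategories are full, nonempty and
closed under isomorphism.  The support $\supp M$ of a module is the set of
primes $\ideal{p}$ with $M_{\ideal{p}}\neq 0$.

\section{Generically coherent rings}\label{sec-generic}

This section introduces our class of rings and computes $\cat{C}_{0}$ for
them.  The difficulty is that a wide subcategory is full, so we have to
control all linear maps and all extensions between modules that need not be
finitely generated.

\begin{definition}\label{defn-generic}
An ideal $J$ is \emph{regular on} a module $M$ if $Jx=0$ implies $x=0$
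for $x\in M$.  The module $M$ is \emph{$J$-finite} if $JM$ is contained in
a finitely generated submodule of $M$.  It is \emph{generically finite} if,
for every finitely presented module $P$, there is a finitely generated
ideal $J$, regular on $P$, such that $M$ is $J$-finite.  The ring $R$ is
\emph{generically coherent} if the kernel of every map $R^{n}\to R$ is
generically finite.
\end{definition}

Finiteness up to a multiplier is an established idea.  It appears in the
$S$-finite modules of Anderson and Dumitrescu~\cite{anderson-dumitrescu},
the $S$-coherent rings of Bennis and El Hajoui~\cite{bennis-hajoui}, and
the $w$-coherent rings treated in~\cite{wang-kim}.  The feature of
Definition~\ref{defn-generic} that matters here is that the multiplier can
be chosen after the test module $P$.

We use the following facts without comment.  A product of ideals regular on
$M$ is regular on $M$.  The modules on which $J$ is regular are closed
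under submodules and extensions.  In particular, the ideal $J$ in the
definition of generic finiteness can be chosen regular on any finite list
of modules that embed in finitely presented modules.  Finally, if
$J=(a_{1},\dots,a_{r})$ is regular on $M$, then
$x\mapsto(a_{1}x,\dots,a_{r}x)$ embeds $M$ in $M^{r}$.

\begin{lemma}\label{lem-finite}
Generically finite modules are closed under quotients and extensions.  If
$R$ is generically coherent, the kernel of every map between finitely
presented modules is generically finite.
\end{lemma}

\begin{proof}
Closure under quotients is clear.  Let $0\to A\to B\to C\to 0$ be exact,
with $JA\subseteq A'$ and $J'C\subseteq C'$ for finitely generated
submodules $A'$ and $C'$.  If $B'\subseteq B$ is finitely generated and
maps onto $C'$, then $J'B\subseteq A+B'$, so $JJ'B\subseteq A'+B'$.  This
gives closure under extensions.

Now let $R$ be generically coherent.  We first treat the kernel $K$ of a
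map $(\phi_{1},\dots,\phi_{m})\colon R^{n}\to R^{m}$, by induction on $m$,
the case $m=0$ being trivial.  Fix a finitely presented module $P$, and let
$L$ be the kernel of $(\phi_{1},\dots,\phi_{m-1})$.  There are a finitely
generated ideal $J$ regular on $P$ and a finitely generated submodule
$L'\subseteq L$ with $JL\subseteq L'$.  Choose a surjection $R^{s}\to L'$.
Then $K\cap L'$ is a quotient of the kernel of the composite
$R^{s}\to L'\xrightarrow{\phi_{m}}R$.  Hence $K\cap L'$ is $J'$-finite for
some finitely generated $J'$ regular on $P$.  Since $JK\subseteq K\cap L'$,
the module $K$ is $JJ'$-finite.

For a general map $\phi\colon Q\to Q'$ of finitely presented modules,
choose a surjection $R^{n}\to Q$, write $Q'$ as the cokernel of
$\delta\colon R^{l}\to R^{m}$, and lift $\phi$ to
$\widetilde{\phi}\colon R^{n}\to R^{m}$.  Then $\ker\phi$ is a quotient of
the kernel of $(\widetilde{\phi},\delta)\colon R^{n}\oplus R^{l}\to R^{m}$.
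\end{proof}

Let $\cat{K}$ be the category of modules isomorphic to the kernel of a map
between finitely presented modules.  It is contained in $\cat{C}_{0}$.  It
contains every finitely generated submodule $M$ of a finitely presented
module $P$, since $P/M$ is finitely presented.  The next lemma extends this
observation.

\begin{lemma}\label{lem-embed}
Suppose $M$ is a submodule of a finitely presented module $P$, and $J$ is a
finitely generated ideal such that $M$ is $J$-finite and $J$ is regular on
$P/M$.  Then $P/M$ embeds in a finitely presented module, and so
$M\in\cat{K}$.
\end{lemma}

\begin{proof}
Write $J=(a_{1},\dots,a_{r})$, and choose a finitely generated $M'$ with
$JM\subseteq M'\subseteq M$.  By regularity,
$M=\{x\in P\mid Jx\subseteq M'\}$.  This is the kernel of the map
$P\to(P/M')^{r}$ that takes $x$ to $(a_{1}x,\dots,a_{r}x)$.
\end{proof}

\begin{theorem}\label{thm-C0}
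Suppose $R$ is generically coherent.  Then $\cat{C}_{0}=\cat{K}$.  In
particular, every module in $\cat{C}_{0}$ is generically finite and embeds
in a finitely presented module.
\end{theorem}

\begin{proof}
The modules in $\cat{K}$ are generically finite by Lemma~\ref{lem-finite},
so it suffices to prove that $\cat{K}$ is wide.

Let $\phi\colon M\to N$ be any linear map, where $M=\ker(P\to P')$ and
$N=\ker(Q\to Q')$ with $P,P',Q,Q'$ finitely presented.  Form the pushout
\[
X=(P\oplus Q)/\Gamma,\qquad \Gamma=\{(x,-\phi x)\mid x\in M\}.
\]
There is an exact sequence $0\to Q\to X\to P/M\to 0$, and $P/M$ embeds in
$P'$.  Since $\Gamma\cong M$, we can choose a finitely generated ideal $J$
regular on $Q\oplus P'$ such that $\Gamma$ is $J$-finite.  Then $J$ is
regular on $X$, so Lemma~\ref{lem-embed} embeds $X$ in a finitely presented
module $\widehat{X}$.  The natural map $\psi\colon P\to\widehat{X}$
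restricts on $M$ to $\phi$ followed by the embedding $Q\to\widehat{X}$.
Therefore
\[
\ker\phi=\ker(P\to P'\oplus\widehat{X}),
\]
and $\cat{K}$ is closed under kernels.  Moreover $Q/\phi(M)\cong X/\psi(P)$
is a finitely generated submodule of the finitely presented module
$\widehat{X}/\psi(P)$, so it lies in $\cat{K}$.  As $\cok\phi$ is the
kernel of $Q/\phi(M)\to Q'$, it lies in $\cat{K}$ as well.

Now let $0\to A\to B\to C\to 0$ be exact with $A,C\in\cat{K}$.  By
Lemma~\ref{lem-finite}, $B$ is generically finite.  Choose
$J=(a_{1},\dots,a_{r})$ regular on $A$ and $C$, and a finitely generated
submodule $B'\subseteq B$ containing $JB$.  We claim that $B'\in\cat{K}$.
Take a surjection $R^{n}\to B'$ with kernel $L$.  The kernel $L_{1}$ of the
composite $R^{n}\to C$ is in $\cat{K}$, and $L$ is the kernel of the induced
map $L_{1}\to A$.  So $L$, and hence $B'\cong R^{n}/L$, is in $\cat{K}$.

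For $Y=A,B,C$, let $\mu_{Y}\colon Y\to Y^{r}$ be the injection given by
$a_{1},\dots,a_{r}$.  The snake lemma gives an exact sequence
\[
0\to\cok\mu_{A}\to\cok\mu_{B}\to\cok\mu_{C}\to 0
\]
whose outer terms are in $\cat{K}$.  Embed $(B')^{r}$ in a finitely
presented module $F$, so that
\[
B\cong\mu_{B}(B)\subseteq(B')^{r}\subseteq F.
\]
The quotient $F/(B')^{r}$ is finitely presented.  Choose a finitely
generated ideal $J'$, regular on $\cok\mu_{A}$, $\cok\mu_{C}$ and
$F/(B')^{r}$, such that $B$ is $J'$-finite.  Then $J'$ is regular on
$\cok\mu_{B}$, hence on its submodule $(B')^{r}/\mu_{B}(B)$, and hence on
$F/\mu_{B}(B)$.  By Lemma~\ref{lem-embed}, $B\in\cat{K}$.
\end{proof}

By a \emph{colon ideal} we mean an ideal
$(I:J)=\{c\in R\mid cJ\subseteq I\}$ with $I$ and $J$ finitely generated.
Such an ideal $\ideal{a}$ is the kernel of a map $R\to(R/I)^{r}$, so
$\ideal{a}$ and $R/\ideal{a}$ lie in $\cat{C}_{0}$ for any ring $R$.  Over
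a coherent ring the colon ideals are just the finitely generated ideals.
In general they take over the role of those ideals.

\begin{corollary}\label{cor-ann}
Suppose $R$ is generically coherent and $M\in\cat{C}_{0}$.  Then $M$ embeds
in $(M')^{r}$ for some finitely generated submodule $M'\subseteq M$ and
some $r$, and $R/\ann M$ embeds in $M^{s}$ for some $s$.  Furthermore,
$\ann M$ is a colon ideal and $\supp M=V(\ann M)$.
\end{corollary}

\begin{proof}
Choose $J=(a_{1},\dots,a_{r})$ regular on $M$ and a finitely generated
submodule $M'$ containing $JM$.  Then $M$ embeds in $(M')^{r}$, so $M$ and
$M'$ have the same annihilator $\ideal{a}$ and the same support, namely
$V(\ideal{a})$.  Generators of $M'$ define a map $R\to M^{s}$ with kernel
$\ideal{a}$, so $\ideal{a}\in\cat{C}_{0}$.  Choose finitely generated
ideals $J'$ and $I$, with $J'$ regular on $M$ and
$J'\ideal{a}\subseteq I\subseteq\ideal{a}$.  Since $J'$ is regular on
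$R/\ideal{a}$, we get $\ideal{a}=(I:J')$.
\end{proof}

\section{Abelian subcategories}\label{sec-abelian}

Call a subcategory \emph{Abelian} if it is closed under finite direct sums,
kernels and cokernels.  Our aim here is to prove that, over a generically
coherent ring, every Abelian subcategory of $\cat{C}_{0}$ is closed under
subobjects in $\cat{C}_{0}$.

For Noetherian rings this is due to
Takahashi~\cite[Theorem~3.1]{takahashi}, and
Zhao~\cite[Proposition~2.1]{zhao} extended his argument to finitely
presented modules.  Takahashi's idea is that a cyclic quotient
$R/\ideal{c}$ of $M$ is a summand of $M/\ideal{c}M$, which is the cokernel
of a map $M^{s}\to M$.  One then descends from $M$ to a submodule through
finitely many cyclic quotients.  In our situation $\ideal{c}$ need not be
finitely generated, and there need be no such finite descent.  We therefore
prove an approximate version of the argument, and afterwards intersect
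finitely many approximations.

\begin{lemma}\label{lem-approx}
Suppose $R$ is generically coherent, $\cat{C}$ is an Abelian subcategory of
$\cat{C}_{0}$, $M\in\cat{C}$, and $N\subseteq M$ is a submodule in
$\cat{C}_{0}$.  Suppose $t\in R$ and $m_{1},\dots,m_{n}\in M$ satisfy
\[
tM\subseteq N+Rm_{1}+\dots+Rm_{n}.
\]
Then there is a module $K\in\cat{C}$ with $N\subseteq K\subseteq M$ and
$t^{2^{n}}K\subseteq N$.
\end{lemma}

\begin{proof}
If $n=0$, take $K=M$.  Suppose $n=1$, and write $m=m_{1}$.  The ideal
$\ideal{c}=\{c\mid cm\in N\}$ is the kernel of a map $R\to M/N$, so it lies
in $\cat{C}_{0}$.  Multiplication by $t$ carries $M/N$ into the cyclic
submodule generated by $m$.  It thus defines a linear map
$\pi\colon M\to R/\ideal{c}$ with
\[
tx\equiv\pi(x)m\pmod{N}.
\]
Note that $\pi(N)=0$ and $\pi(m)=t+\ideal{c}$.

By Theorem~\ref{thm-C0}, there are an ideal $J=(a_{1},\dots,a_{r})$ regular
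on $M/N$, and so on $R/\ideal{c}$, and a finitely generated ideal $I$ with
$J\ideal{c}\subseteq I\subseteq\ideal{c}$.  The module $M/IM$ is the
cokernel of a map $M^{s}\to M$, so it is in $\cat{C}$.  Because
$J\ideal{c}\subseteq I$, there is a well-defined map
\[
\sigma\colon R/\ideal{c}\to(M/IM)^{r},\qquad
\sigma(c+\ideal{c})=(a_{1}cm,\dots,a_{r}cm).
\]
Let $K=\ker(\sigma\pi)$.  Then $K\in\cat{C}$ and $N\subseteq K$.  Suppose
$x\in K$ and $\pi(x)=c+\ideal{c}$.  Then $a_{j}cm\in IM$ for all $j$.  Since
$\pi$ vanishes on $IM$, applying $\pi$ gives $a_{j}ct\in\ideal{c}$ for all
$j$.  By regularity $ct\in\ideal{c}$, and so
$t^{2}x\equiv tcm\equiv 0\pmod{N}$.  This settles the case $n=1$.

For $n>1$, put $N_{1}=N+Rm_{1}+\dots+Rm_{n-1}$.  This is the image of a map
$N\oplus R^{n-1}\to M$, so it is in $\cat{C}_{0}$.  The case $n=1$ provides
$K_{1}\in\cat{C}$ with $N_{1}\subseteq K_{1}\subseteq M$ and
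$t^{2}K_{1}\subseteq N_{1}$.  Now apply induction to $N\subseteq K_{1}$, the
element $t^{2}$, and $m_{1},\dots,m_{n-1}$.
\end{proof}

\begin{theorem}\label{thm-sub}
Suppose $R$ is generically coherent, $\cat{C}$ is an Abelian subcategory of
$\cat{C}_{0}$, and $M\in\cat{C}$.  Then every submodule or quotient module
of $M$ that lies in $\cat{C}_{0}$ lies in $\cat{C}$.  In particular, every
wide subcategory of $\cat{C}_{0}$ is a Serre subcategory of $\cat{C}_{0}$.
\end{theorem}

\begin{proof}
A submodule $N\subseteq M$ lies in $\cat{C}_{0}$ if and only if $M/N$ does,
and likewise for $\cat{C}$.  So it suffices to treat a submodule
$N\in\cat{C}_{0}$.  Choose $J=(t_{1},\dots,t_{r})$ regular on $M/N$ such
that $M$ is $J$-finite.  For each $j$, Lemma~\ref{lem-approx} gives
$K_{j}\in\cat{C}$ between $N$ and $M$ such that a power of $t_{j}$ kills
$K_{j}/N$.  The intersection $K$ of the $K_{j}$ is the kernel of
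$M\to\bigoplus_{j}M/K_{j}$, so $K\in\cat{C}$.  A power of $J$ kills the
submodule $K/N$ of $M/N$.  Hence $K=N$.
\end{proof}

\begin{corollary}\label{cor-killed}
In the situation of Theorem~\ref{thm-sub}, every $N\in\cat{C}_{0}$ that is
killed by $\ann M$ lies in $\cat{C}$.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor-ann}, $R/\ann M$ is in $\cat{C}_{0}$ and embeds in
$M^{s}$, so it is in $\cat{C}$.  Also $N$ embeds in $(N')^{r}$ for a
finitely generated submodule $N'\subseteq N$.  The module $N'$ is in
$\cat{C}_{0}$, being the image of a map $R^{n}\to N$, and it is a quotient
of $(R/\ann M)^{n}$.  Theorem~\ref{thm-sub} shows first that
$N'\in\cat{C}$, and then that $N\in\cat{C}$.
\end{proof}

\section{The classification}\label{sec-classification}

We can now list the wide subcategories over a generically coherent ring,
and decide when $f$ is an isomorphism.

Let $\col(R)$ be the collection of all unions of sets $V(\ideal{a})$ with
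$\ideal{a}$ a colon ideal, ordered by inclusion.  Since $I=(I:R)$, it
contains the Thomason subsets.  For any subset $Y\subseteq\Spec R$, put
\[
\cat{C}_{Y}=\{M\in\cat{C}_{0}\mid\supp M\subseteq Y\}.
\]
This is a wide subcategory, because localization is exact.  For a
subcategory $\cat{C}$, write $\supp\cat{C}$ for the union of the supports
of its objects.  We need a standard compactness property of $\Spec R$.

\begin{lemma}\label{lem-compact}
Suppose $\ideal{a}$ is an ideal of a ring $R$, and
$V(\ideal{a})\subseteq\bigcup_{\lambda}V(I_{\lambda})$ with each
$I_{\lambda}$ finitely generated.  Then $\ideal{a}$ contains a finite
product $I_{\lambda_{1}}\cdots I_{\lambda_{n}}$, with repetitions allowed.
\end{lemma}

\begin{proof}
Suppose not.  The products are finitely generated, so Zorn's lemma gives an
ideal $\ideal{p}\supseteq\ideal{a}$ maximal among those containing no such
product.  (The empty product is $R$, so $\ideal{p}$ is proper.)  If
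$x,y\notin\ideal{p}$, then $(\ideal{p}+Rx)(\ideal{p}+Ry)$ contains a
product, so $xy\notin\ideal{p}$.  Thus $\ideal{p}$ is a prime in
$V(\ideal{a})$ that lies in no $V(I_{\lambda})$, a contradiction.
\end{proof}

\begin{theorem}\label{thm-classification}
Suppose $R$ is generically coherent.  Then $\cat{C}\mapsto\supp\cat{C}$ is
an order isomorphism $\wide(R)\to\col(R)$, with inverse
$Y\mapsto\cat{C}_{Y}$.
\end{theorem}

\begin{proof}
Corollary~\ref{cor-ann} shows that $\supp\cat{C}\in\col(R)$.  If
$Y\in\col(R)$, then $\supp\cat{C}_{Y}=Y$, since
$R/\ideal{a}\in\cat{C}_{0}$ for every colon ideal $\ideal{a}$.  Both maps
preserve order.  It remains to show that a module $N\in\cat{C}_{0}$ with
$\supp N\subseteq\supp\cat{C}$ lies in the wide subcategory $\cat{C}$.

Let $\{\ideal{a}_{\lambda}\}$ be the set of annihilators of objects of
$\cat{C}$.  These ideals are in $\cat{C}_{0}$, so there are finitely
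generated ideals $I_{\lambda}$ and $J_{\lambda}$, with $J_{\lambda}$ regular
on $N$ and
\[
J_{\lambda}\ideal{a}_{\lambda}\subseteq I_{\lambda}\subseteq
\ideal{a}_{\lambda}.
\]
We have $V(\ann N)\subseteq\bigcup V(\ideal{a}_{\lambda})\subseteq\bigcup
V(I_{\lambda})$.  By Lemma~\ref{lem-compact}, some product
$I_{\lambda_{1}}\cdots I_{\lambda_{n}}$ kills $N$.  Hence
$J_{\lambda_{1}}\cdots J_{\lambda_{n}}$ kills the submodule
$\ideal{a}_{\lambda_{1}}\cdots\ideal{a}_{\lambda_{n}}N$, which is therefore
zero.

We prove by induction on $n$ that any $N\in\cat{C}_{0}$ killed by such a
product $\ideal{a}_{\lambda_{1}}\cdots\ideal{a}_{\lambda_{n}}$ lies in
$\cat{C}$.  If $n=0$, then $N=0$.  Otherwise let $N_{1}$ be the submodule
of elements killed by $\ideal{a}_{\lambda_{1}}$, and choose
$I_{\lambda_{1}}$ and $J_{\lambda_{1}}$ as above for this $N$.  By
regularity, $N_{1}$ is also the submodule of elements killed by
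$I_{\lambda_{1}}$.  It is thus the kernel of a map $N\to N^{s}$, and lies in
$\cat{C}_{0}$.  By Corollary~\ref{cor-killed}, $N_{1}\in\cat{C}$.  The
quotient $N/N_{1}$ is in $\cat{C}_{0}$ and is killed by
$\ideal{a}_{\lambda_{2}}\cdots\ideal{a}_{\lambda_{n}}$, so it is in
$\cat{C}$ by induction.  Since $\cat{C}$ is closed under extensions,
$N\in\cat{C}$.
\end{proof}

To compare this with the derived category, define the support of a complex
to be the union of the supports of its homology modules.  We use the affine
case of~\cite[Theorem~3.15]{thomason} in the following form.

\begin{theorem}[Thomason]\label{thm-thomason}
Let $R$ be any ring.  The support of a perfect complex is a Thomason
subset.  Sending $Y$ to the category of perfect complexes supported in $Y$
is an order isomorphism from the Thomason subsets of $\Spec R$ to
$\thick(\cat{D}(R))$.
\end{theorem}

Call an ideal \emph{radically finite} if it has the same radical as some
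finitely generated ideal.

\begin{theorem}\label{thm-main}
If $f$ is injective for a ring $R$, then every colon ideal of $R$ is
radically finite.  If $R$ is generically coherent, then
$f\colon\wide(R)\to\thick(\cat{D}(R))$ is an isomorphism if and only if
every colon ideal of $R$ is radically finite.
\end{theorem}

\begin{proof}
The homology of a perfect complex lies in $\cat{C}_{0}$.  So, for any subset
$Y$, the category $f(\cat{C}_{Y})$ consists of the perfect complexes
supported in $Y$.

Suppose $f$ is injective and $\ideal{a}$ is a colon ideal.  Let
$Y=V(\ideal{a})$, and let $Y'$ be the union of the sets $V(I)\subseteq Y$
with $I$ finitely generated.  By Theorem~\ref{thm-thomason},
$f(\cat{C}_{Y})=f(\cat{C}_{Y'})$.  Hence $R/\ideal{a}\in\cat{C}_{Y'}$, that
is, $Y=Y'$.  Lemma~\ref{lem-compact} now gives a finitely generated ideal
$I\subseteq\ideal{a}$ with $V(I)\subseteq V(\ideal{a})$, so $\ideal{a}$ is
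radically finite.

Conversely, if all colon ideals are radically finite, then $\col(R)$ is the
lattice of Thomason subsets.  If $R$ is also generically coherent, then $f$
is the composite of the isomorphisms in Theorems~\ref{thm-classification}
and~\ref{thm-thomason}.
\end{proof}

A coherent ring satisfies both hypotheses, so we recover the isomorphism
of~\cite[Theorem~1.1]{zhao}.  The hypotheses also survive the usual changes
of ring.

\begin{proposition}\label{prop-change}
Suppose $R$ is generically coherent, and $R'$ is a localization of $R$ or a
quotient of $R$ by a finitely generated ideal.  Then $R'$ is generically
coherent.  If $f$ is an isomorphism for $R$, it is an isomorphism for $R'$.
\end{proposition}

\begin{proof}
In the case of a quotient, finitely presented $R'$-modules are finitely
presented over $R$.  The kernel of a map $(R')^{n}\to R'$ is generically
finite over $R$ by Lemma~\ref{lem-finite}, and hence over $R'$.  In the case
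of a localization, each finitely presented $R'$-module is the localization
of a finitely presented $R$-module, and each map $(R')^{n}\to R'$ is a unit
multiple of the localization of a map $R^{n}\to R$.  Regularity of a
finitely generated ideal and $J$-finiteness are preserved by localization,
so again $R'$ is generically coherent.  In both cases every colon ideal of
$R'$ is the extension of a colon ideal of $R$, and
Theorem~\ref{thm-main} gives the last statement.
\end{proof}

Generic coherence cannot simply be deleted from these theorems.  Let
$R=k\oplus U$, where $k$ is a field and $U$ is an infinite-dimensional ideal
of square zero.  Then $\Spec R$ is a point, so every ideal is radically
finite and there are just two thick subcategories.  But $k\cong Ru$ for
$0\neq u\in U$, so the modules of finite length form a third wide
subcategory of $\cat{C}_{0}$, strictly between $0$ and $\cat{C}_{0}$.

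\section{Rings of invariants}\label{sec-invariants}

In this section we show that the preceding results apply to a large family
of rings that are not coherent.

Let $k$ be an algebraically closed field and $E$ a vector space of finite
dimension $d\geq 1$.  Let $G\subseteq GL(E)$ be a linearly reductive
algebraic group, not necessarily connected, that is closed in $\End(E)$.
The closedness condition holds if $G$ is finite or is a closed subgroup of
$SL(E)$.  Let
\[
S=\bigcup_{n}k[E^{n}],\qquad R=S^{G}.
\]
Thus $S$ is the ring of polynomial functions of a sequence of vectors
$v_{1},v_{2},\dotsc\in E$.  It is coherent, since every matrix over $S$ is
defined over some Noetherian ring $k[E^{n}]$, over which $S$ is free.  By
linear reductivity, taking invariants is exact on rational representations,
and $R$ is a summand of $S$ as an $R$-module.  In particular $IS\cap R=I$
for each ideal $I$ of $R$.

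For a finite-dimensional representation $W$, the module $(S\otimes W)^{G}$
consists of the equivariant polynomial maps to $W$, classically called
covariants.  Fix a basis $e=(e_{1},\dots,e_{d})$ of $E$, regarded as a point
of $E^{d}$.

\begin{lemma}\label{lem-covariant}
Let $W$ be a finite-dimensional representation of $G$.
\begin{enumerate}
\item For each $w\in W$ there is a covariant $a\colon E^{d}\to W$ with
$a(e)=w$.
\item For each $n$ there is a nonzero $t\in R$, depending only on
$v_{n+1},\dots,v_{n+d}$, such that $(S\otimes W)^{G}$ is a $(t)$-finite
$R$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
The orbit map $g\mapsto ge$ is a closed embedding of $G$ in
$E^{d}\cong\End(E)$.  So $k[E^{d}]\to k[G]$ is surjective, and therefore so
is $(k[E^{d}]\otimes W)^{G}\to(k[G]\otimes W)^{G}$.  Lifting the equivariant
map $g\mapsto gw$ proves~(1).

For~(2), choose covariants $a_{1},\dots,a_{q}\colon E^{d}\to W$ and
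$b_{1},\dots,b_{q}\colon E^{d}\to W^{*}$ whose values at $e$ are a basis of
$W$ and its dual basis.  Regard them as functions of
$v_{n+1},\dots,v_{n+d}$.  In these bases, let $A$ be the square matrix with
columns $a_{i}$, and $B$ the square matrix with rows $b_{i}$.  The entries
of $BA$ are invariant, and $t=\det(BA)$ takes the value $1$ at $e$.  Since
$\adj(BA)=\adj(A)\adj(B)$, every $\phi\in(S\otimes W)^{G}$ satisfies
\[
t\phi=A\,\adj(BA)\,B\phi.
\]
The entries of $\adj(BA)$ and of $B\phi$ lie in $R$.  Hence
$t\phi\in Ra_{1}+\dots+Ra_{q}$.
\end{proof}

\begin{theorem}\label{thm-invariants}
The ring $R=S^{G}$ is generically coherent.  Its colon ideals are exactly
the ideals $\ideal{b}\cap R$, where $\ideal{b}$ is a finitely generated
$G$-stable ideal of $S$.  Consequently, the wide subcategories of
$\cat{C}_{0}$ correspond to the unions of sets $V(\ideal{b}\cap R)$.
\end{theorem}

\begin{proof}
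Let $L\subseteq S^{m}$ be a finitely generated $G$-stable submodule, and let
$Q$ be a finitely presented $S$-module.  We claim that some $t\in R$ acts
injectively on $Q$ and makes $L^{G}$ a $(t)$-finite $R$-module.  Indeed, $L$
is generated by a finite-dimensional subrepresentation $W$, so $L^{G}$ is a
quotient of $(S\otimes W)^{G}$.  For large $n$ we have
$Q\cong Q_{n}\otimes_{k}S'$, where $Q_{n}$ is a $k[E^{n}]$-module and $S'$
is the ring of polynomial functions of $v_{n+1},v_{n+2},\dotsc$.  Thus $Q$
is free over the domain $S'$, and the element $t\in S'$ of
Lemma~\ref{lem-covariant}(2) has the required properties.

The kernel of a map $R^{m}\to R$ is $L^{G}$, where $L$ is the kernel of the
induced map $S^{m}\to S$.  The module $L$ is $G$-stable, and it is finitely
generated because $S$ is coherent.  A finitely presented $R$-module $P$
embeds in $Q=S\otimes_{R}P$, because $R$ is a summand of $S$.  So the claim
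shows that $R$ is generically coherent.

If $I$ and $J$ are finitely generated ideals of $R$, then
$(I:J)=(IS:JS)\cap R$, and the ideal $(IS:JS)$ of $S$ is finitely generated
and $G$-stable.  Conversely, given $\ideal{b}$, put
$\ideal{a}=\ideal{b}\cap R$ and apply the claim with $L=\ideal{b}$ and
$Q=S/\ideal{b}$.  We obtain $t$ acting injectively on $R/\ideal{a}$ and a
finitely generated $I$ with $t\ideal{a}\subseteq I\subseteq\ideal{a}$.  Then
$\ideal{a}=(I:t)$.  The last statement follows from
Theorem~\ref{thm-classification}.
\end{proof}

\begin{theorem}\label{thm-trichotomy}
The ring $R=S^{G}$ is coherent if and only if $G$ is trivial.  The map
$f\colon\wide(R)\to\thick(\cat{D}(R))$ is an isomorphism if and only if $G$
is finite.
\end{theorem}

\begin{proof}
If $G$ is trivial, then $R=S$ is coherent.  Suppose $G$ is finite, and let
$\ideal{a}=\ideal{b}\cap R$ be a colon ideal, with
$\ideal{b}=(s_{1},\dots,s_{l})$ stable under $G$.  The non-leading
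coefficients of the polynomials $\prod_{g\in G}(T-gs_{i})$ generate a
finitely generated ideal $I\subseteq\ideal{a}$ of $R$, and
$s_{i}^{|G|}\in IS$ for each $i$.  Hence
$\ideal{a}\subseteq\sqrt{IS}\cap R=\sqrt{I}$.  So $\ideal{a}$ is radically
finite, and $f$ is an isomorphism by Theorems~\ref{thm-main}
and~\ref{thm-invariants}.

For the converses, let $\ideal{a}$ be the ideal of invariants that vanish
when $v_{1}=0$.  It is a colon ideal by Theorem~\ref{thm-invariants}.  Let
$I=(c_{1},\dots,c_{l})$ be any finitely generated ideal contained in
$\ideal{a}$, and choose $n\geq 1$ so that the $c_{i}$ depend only on
$v_{1},\dots,v_{n}$.  Given a nonzero $w\in E$,
Lemma~\ref{lem-covariant}(1) provides a covariant $b\colon E^{d}\to E^{*}$
with $\langle b(e),w\rangle=1$.  Put
\[
a=\langle b(v_{n+1},\dots,v_{n+d}),v_{1}\rangle\in\ideal{a}.
\]
Define a ring map $\rho\colon S\to k[z]$ by setting $v_{1}=zw$, setting
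$(v_{n+1},\dots,v_{n+d})=e$, and setting all other $v_{i}$ to zero.  Then
$\rho(a)=z$, while $\rho(c_{i})=\bar{c}_{i}(zw)$, where
$\bar{c}_{i}(v)=c_{i}(v,0,\dots,0)$ is an invariant polynomial on $E$ with
no constant term.

If $G$ is nontrivial, take $w$ in a nontrivial irreducible summand of $E$.
Invariant linear forms vanish on $w$, so $\rho(I)\subseteq(z^{2})$ and
$a\notin I$.  Thus the colon ideal $\ideal{a}$ is not finitely generated,
and $R$ is not coherent.

If $G$ is infinite, its identity component is a nontrivial reductive group,
so it contains a one-dimensional torus.  Take for $w$ a weight vector of
nonzero weight for this torus.  Every invariant polynomial is constant on
the line $kw$, so $\rho(I)=0$ and $a\notin\sqrt{I}$.  Now a radically finite
ideal lies in the radical of one of its own finitely generated subideals.
Hence $\ideal{a}$ is not radically finite, and $f$ is not injective by
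Theorem~\ref{thm-main}.
\end{proof}

For example, take $k=\mathbb{C}$ and $q\geq 2$.  The $q$th roots of unity
acting on $E=k$ give the $q$th Veronese subring of $k[x_{1},x_{2},\dotsc]$.
The symmetric group acting on $E=k^{q}$ gives the ring of multisymmetric
polynomials in infinitely many vectors.  Neither ring is coherent, yet $f$
is an isomorphism for both.  By Proposition~\ref{prop-change}, it remains an
isomorphism for their localizations and for their quotients by finitely
generated ideals.

On the other side, $SL_{q}$ acting on $k^{q}$ gives the Pl\"ucker ring of
the Grassmannian of $q$-planes in infinite-dimensional space.  The group
$GL_{r}$ acting on $k^{r}\oplus(k^{r})^{*}$ gives the coordinate ring of
infinite matrices of rank at most $r$.  These identifications are the
fundamental theorems of invariant theory~\cite{weyl}; such rings were
studied for their Cohen--Macaulay properties in~\cite{adt}.  Here
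Theorem~\ref{thm-invariants} lists all the wide subcategories, and perfect
complexes do not suffice to tell them apart.

\section{Narrow subcategories}\label{sec-narrow}

We finish by weakening the closure conditions instead of the hypothesis on
the ring.  Following Stanley and Wang~\cite{stanley-wang}, call a
subcategory \emph{narrow} if it is closed under cokernels and extensions.
They proved that narrow subcategories of finitely generated modules over a
Noetherian ring are Serre.  Wide subcategories and torsion classes of
finitely presented modules are both narrow, so the theorem below contains
Zhao's results~\cite[Proposition~2.1 and Theorem~2.6]{zhao} that these are
Serre over a coherent ring.  Its proof does not rely on the Noetherian case.

\begin{theorem}\label{thm-narrow}
A ring $R$ is coherent if and only if every narrow subcategory of
$\cat{C}_{0}$ is wide.  In that case every narrow subcategory of
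$\cat{C}_{0}$ is $\cat{C}_{Y}$ for a Thomason subset $Y$.
\end{theorem}

\begin{proof}
The finitely presented modules form a narrow subcategory of $\cat{C}_{0}$
for any ring.  It is wide if and only if it equals $\cat{C}_{0}$, and this
happens if and only if $R$ is coherent~\cite[Lemma~1.6]{hovey}.

So suppose $R$ is coherent and $\cat{C}$ is a narrow subcategory of finitely
presented modules.  Then $\cat{C}$ contains $0$ and is closed under finite
direct sums.  Let $\cat{F}$ be the set of finitely generated ideals $I$ with
$R/I\in\cat{C}$, and let $Y=\bigcup_{I\in\cat{F}}V(I)$.  We show that
$\cat{C}=\cat{C}_{Y}$.

A finitely presented module killed by some $I\in\cat{F}$ is the cokernel of
a map between finite sums of copies of $R/I$, so it is in $\cat{C}$.  If
$N\in\cat{C}_{Y}$, then Lemma~\ref{lem-compact} gives
$I_{1}\cdots I_{n}N=0$ with each $I_{j}\in\cat{F}$.  The submodules
$I_{1}\cdots I_{j}N$ filter $N$.  The successive quotients are finitely
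presented by coherence, and each is killed by a member of $\cat{F}$.  Hence
$\cat{C}_{Y}\subseteq\cat{C}$.

Suppose now that $M\in\cat{C}$ and $\supp M\not\subseteq Y$.  Since the
members of $\cat{F}$ are finitely generated, the union of a chain of primes
in $\supp M\setminus Y$ is again in $\supp M\setminus Y$.  So this set has a
maximal element $\ideal{p}$, and every prime strictly containing $\ideal{p}$
lies in $Y$.  The residue field at $\ideal{p}$ is the filtered colimit of
the rings $(R/I)[1/s]$, where $I\subseteq\ideal{p}$ is finitely generated
and $s\notin\ideal{p}$.  As $M$ is finitely presented and
$M_{\ideal{p}}\neq 0$, we can choose $I$ and $s$ so that $(M/IM)[1/s]$ is
free of positive rank over $(R/I)[1/s]$.  We have
$V(\ideal{p}+Rs)\subseteq Y$, so by Lemma~\ref{lem-compact} the ideal
$\ideal{p}+Rs$ contains a finite product of members of $\cat{F}$.  This
product is finitely generated.  After enlarging $I$ inside $\ideal{p}$,
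which preserves the freeness, we may therefore assume that
\[
V(I+Rs)\subseteq Y.
\]

The module $M/IM$ is the cokernel of a map $M^{l}\to M$, so it is in
$\cat{C}$.  The free module $(M/IM)[1/s]$ has an endomorphism whose cokernel
is free of rank one.  Clearing denominators, which is possible by finite
presentation, gives an endomorphism of $M/IM$ whose cokernel
$M'\in\cat{C}$ satisfies $M'[1/s]\cong(R/I)[1/s]$.  Clearing denominators
again gives a map $\phi\colon M'\to R/I$ that becomes an isomorphism on
inverting $s$.  The kernel and cokernel of $\phi$ are finitely presented by
coherence, and are supported in $V(I+Rs)$.  They thus lie in
$\cat{C}_{Y}\subseteq\cat{C}$.  The image of $\phi$ is the cokernel of
$\ker\phi\to M'$, so it lies in $\cat{C}$.  Finally, $R/I$ is an extension
of $\cok\phi$ by this image, so $I\in\cat{F}$.  This puts $\ideal{p}$ in
$Y$, a contradiction.
\end{proof}

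Thus kernels can be omitted from the closure conditions exactly when $R$ is
coherent.  Over the rings $S^{G}$ of Section~\ref{sec-invariants} with $G$
nontrivial, the wide subcategories of $\cat{C}_{0}$ are determined by their
supports, while the narrow ones are not.

\end{document}
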